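\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\mathsf d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Sharp spectral estimates]{Sharp spectral estimates for integral operators of interface dynamics in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integral operators obtained by linearizing a nonlocal, conservative phase kinetics equation at a diffuse interface. Orlandi bounded their quadratic forms from below in terms of the $H^{-1}$ norm in dimension two, for a particular class of approximate solutions. We prove the bound in every dimension, find the necessary and sufficient condition for it on the first corrector, and compute the limit of the optimal constant and of all higher eigenvalues. We also obtain the bound and the limits without any asymptotic expansion, and for anisotropic kernels, when the interface is Lipschitz and the chemical potential is bounded in $C^1$.
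\end{abstract}
\maketitle

\section{Introduction}

This paper determines when a uniform spectral estimate holds for the integral operators attached to a diffuse interface, and finds its optimal constant. We first explain where these operators come from.

The equation
\begin{equation}\label{evol}
\partial_t m=\nabla\cdot\big(\sigma(m)\nabla\mu\big),\qquad \mu=\frac1\la\big(G(m)-J^\la\star m\big),
\end{equation}
describes the magnetization of an Ising system with Kac interaction under Kawasaki dynamics \cite{LOP,GL1}, on the scale on which interfaces move. Here $\beta>1$, $J$ is a probability density on $\R^d$, and
\[
G(m)=\beta^{-1}\operatorname{artanh}m,\qquad \sigma(m)=1/G'(m)=\beta(1-m^2),\qquad J^\la=\la^{-d}J(\cdot/\la).
\]
It is a gradient flow of a free energy with two pure phases $\pm m_\beta$, and $\mu$ is the chemical potential. The phases are separated by layers of width $\la$. Giacomin and Lebowitz \cite{GL2} derived formally that the layers follow the Mullins--Sekerka flow as $\la\to0$.

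For the Cahn--Hilliard equation this limit was proved in \cite{ABC}, by combining approximate solutions with a spectral estimate due to Alikakos and Fusco \cite{AF} for $d=2$ and to Chen \cite{Ch} in general. The corresponding estimate for \eqref{evol} is
\begin{equation}\label{goal}
\frac1\la\int_\Om v\,A^\la_mv\ge-C\|v\|_{H^{-1}(\Om)}^2,\qquad A^\la_mv=\frac v{\sigma(m)}-J^\la\star v,
\end{equation}
for $v$ of mean zero, with $C$ independent of $\la$. Orlandi \cite[Theorem 2.3]{O} proved \eqref{goal} for $d=2$ and radial $J$. She assumed that $m$ has an expansion around a $C^5$ curve, with a first corrector that is smooth, even in the normal variable and of a special form, and that the tangential derivative of $m$ is $O(\la)$. Her proof uses Fourier series on the curve, and she left open the extension to all dimensions, which she expected to hold. I know of no published extension. The work \cite{AHM} concerns interaction ranges much smaller than the layer width, where the local estimate can be used.

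We prove the following for every $d\ge2$.
\begin{enumerate}
\item If $m$ has an expansion with merely measurable coefficients, then \eqref{goal} holds if and only if an explicit average of the first corrector is nonnegative (Theorem \ref{A}).
\item In that case the optimal constant in \eqref{goal}, and every higher eigenvalue, converges to the corresponding quantity for an explicit form on the interface (Theorem \ref{B}).
\item No expansion and no rotational symmetry are needed if the layer follows a Lipschitz hypersurface and $\mu$ is bounded in $C^1$ (Theorem \ref{C}). The limit is then the Jacobi form of the surface tension, with an additional potential due to $\nabla\mu$ (Theorem \ref{D}). Bounds on $\mu$ in all $W^{1,p}$, $p<\infty$, are not enough (Remark \ref{sharp}).
\end{enumerate}
As in \cite{O}, the interface does not meet $\partial\Om$ and the results concern the linearized operator. We obtain no rates of convergence.

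For local equations, relations between diffuse and sharp spectra are studied in \cite{AFS,Hi,LS,Ma}. Rybalko and Rybalko \cite{RR} use factorization and $\Gamma$-convergence for convolution operators whose potential does not depend on $\la$.

\subsection{Sketch of the proof}
The argument rests on a function $\phi$, defined only locally, which is positive in the layer and satisfies $A^\la_m\phi=O(\la^2)$. Adding a multiple of $\la^2$ makes it a positive supersolution. The ground state representation, which is classical (see \cite{DOPT} for the planar front and \cite{FS} for general nonlocal forms), and IMS localization \cite{Si} then give the $L^2$ estimate.

The representation also controls difference quotients of $v/\phi$. Averaging this ratio over cells of size $\la$ produces an $H^1$ function on the interface. This gives a decomposition of the type used in \cite{Ch,O}, without Fourier analysis. As in those papers, testing $v$ against this function gives \eqref{goal}. The limits of the eigenvalues follow by pairing $v$ with explicit trial functions.

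When there is an expansion, $\phi$ is the derivative of the planar front divided by the square root of the Jacobian of the normal coordinates, and the correctors are treated as a perturbation. Otherwise we use $A^\la_m\nabla m=\la\nabla\mu$ and take for $\phi$ a directional derivative of $m$, in the spirit of \cite{SZ}. Its positivity comes from the sliding method \cite{BHM}. For the Allen--Cahn equation, Lipschitz level sets were exploited in \cite{BBG,CC}.

\section{Notations and Results}

Let $d\ge2$ and let $\Om\subset\R^d$ be a bounded Lipschitz domain. Functions on $\Om$ are extended by zero. The letters $c,C$ denote positive constants independent of $\la$, and $\la$ is always small. Let $m_\beta$ be the positive root of $G(m)=m$ and let $m_s=\sqrt{1-1/\beta}$. Then $m_s<m_\beta$, and $G'(m)>1$ exactly when $|m|>m_s$.

An \emph{interface} is the boundary $\Ga$ of a nonempty open set $\Om^-\Subset\Om$. We put $\Om^+=\Om\setminus\overline{\Om^-}$, $\dd=\operatorname{dist}(\cdot,\Ga)$ and $\NN(\delta)=\{\dd<\delta\}$. If $\Ga$ is $C^2$, then $\nu$ is the unit normal pointing into $\Om^+$, $S=\nabla_\Ga\nu$, $H=\operatorname{tr}S$, and $ds$ is surface measure.

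\subsection{The interaction and the planar fronts}
The kernel $J\in C^1(\R^d)$ is an even probability density supported in the unit ball. For $n\in\R^d\setminus\{0\}$ let
\[
\mathcal J_nU(z)=\int J(h)\,U(z+n\cdot h)\,dh,\qquad z\in\R.
\]
This is convolution with an even, compactly supported $C^1$ probability density. It is known (\cite{BFRW}; see also \cite{AB} and \cite[Chapter 8]{Pr}) that
\begin{equation}\label{front}
G(u)=\mathcal J_nu,\qquad u(0)=0,\qquad u(\pm\infty)=\pm m_\beta
\end{equation}
has exactly one solution $u_n$. It is odd and smooth, $u_n'>0$, and its derivatives decay exponentially. With $P'(u)=G(u)-u$ and $P(\pm m_\beta)=0$, the surface tension is
\begin{equation}\label{tension}
\tau(n)=\int P(u_n)\,dz+\frac14\iint J(h)\big[u_n(z+n\cdot h)-u_n(z)\big]^2\,dh\,dz.
\end{equation}
Set $\Theta=D^2\tau$ and $\LL_n=G'(u_n)-\mathcal J_n$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\R)$. We write $\LL_n^{-1}$ for the inverse of $\LL_n$ on $\{u_n'\}^\perp$, extended by $\LL_n^{-1}u_n'=0$. Section 3 shows that $\Theta$ and $\LL_n^{-1}$ exist. For radial $J$ and $|n|=1$ we write $\bar m,\bar\tau,\LL$ for $u_n,\tau(n),\LL_n$, and
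\[
\mathcal KU(z)=\int J(h)\,h_1^2\,U(z+h_d)\,dh.
\]

\subsection{The eigenvalue problems}
Let $\|\cdot\|$ denote $L^2$ norms and $\|\cdot\|_*$ the norm of $H^1(\Om)^*$. If $v\in H^1(\Om)^*$ has mean zero, let $\|v\|_{-1}=\|\nabla w\|$, where $\Delta w=v$ with Neumann conditions. For such $v$ the norms $\|v\|_{-1}$ and $\|v\|_*$ are equivalent. Put
\begin{equation}\label{minmax}
E(u,v)=\frac1\la\int_\Om u\,A_m^\la v,\qquad
\Lambda^\la_k(m)=\inf_{\dim\mathcal Y=k}\ \max_{v\in\mathcal Y\setminus\{0\}}\frac{E(v)}{\|v\|_{-1}^2},
\end{equation}
where $E(v)=E(v,v)$ and $\mathcal Y$ ranges over spaces of mean zero functions in $L^2(\Om)$. The optimal constant in \eqref{goal} is $-\Lambda_1^\la(m)$.

For $f\in L^2(\Ga)$ let $Tf=2m_\beta f\,ds\in H^1(\Om)^*$. For a quadratic form $\q$ on a space $\mathcal V\subset H^1(\Ga)$ put
\[
\Lambda_k(\q)=\inf_{\dim\mathcal Y=k}\ \max_{f\in\mathcal Y\setminus\{0\}}\frac{\q(f)}{\|Tf\|_{-1}^2},
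\]
where $\mathcal Y\subset\mathcal V$ consists of mean zero functions and $\inf\emptyset=+\infty$. The denominator is the metric in which the Mullins--Sekerka flow is a gradient flow.

\subsection{Approximate solutions}
Here $J$ is radial and $\Ga$ is a fixed $C^4$ interface. Fix $d_0$ so small that $\xi=s+r\nu(s)$ defines coordinates on $\NN(2d_0)\subset\Om$. Their Jacobian is $\alpha=\det(I+rS)$. Let $z=r/\la$. We call $m_A$ an \emph{approximate solution} if $m_s+1/M\le|m_A|\le1-1/M$ outside $\NN(d_0)$, and in $\NN(d_0)$
\begin{equation}\label{exp}
m_A=\bar m(z)+\la m_1(s,z)+\la^2m_2^\la(s,z),\qquad |m_1|\le M,\quad |m_2^\la|\le M(1+|z|).
\end{equation}
The functions $m_1,m_2^\la$ on $\Ga\times\R$ need only be measurable. Define
\begin{gather*}
Y(s,z)=G''(\bar m)\,m_1\,\bar m',\qquad b(s)=\int_\R G''(\bar m)\,m_1\,(\bar m')^2\,dz,\\
B^\la(s)=\int_\R\Big[G''(\bar m)\,m_2^\la+\frac12G'''(\bar m)\,m_1^2\Big](\bar m')^2\,dz.
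\end{gather*}
The family $B^\la$ is bounded in $L^\infty(\Ga)$, so it is weakly-$*$ precompact.

\subsection{Regular states}
Here $J$ need not be radial. An interface is \emph{$M$-Lipschitz} if each of its points is the centre of a ball of radius $1/M$, contained in $\Om$, in which $\Om^-=\{\xi_d<\gamma(y)\}$. The coordinates $\xi=(y,\xi_d)$ are orthonormal and may depend on the point, and $\gamma:\R^{d-1}\to\R$ is $M$-Lipschitz.

A measurable function $m$ with $|m|\le1-1/M$ is an \emph{$M$-regular state} at scale $\la$ if, for some $M$-Lipschitz interface, which may depend on $\la$,
\begin{gather}
\pm m\ge m_s+1/M\quad\text{in }\Om^\pm\setminus\NN(M\la),\label{sign}\\
\mu=\la^{-1}\big(G(m)-J^\la\star m\big)\ \text{ is $C^1$ and }\ |\mu|+|\nabla\mu|\le M\quad\text{in }\NN(1/M).\label{chem}
\end{gather}

\subsection{Main Results}

\begin{thm}\label{A}
Let $m_A$ be an approximate solution.

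{\rm(a)} If $b\ge0$ a.e., there are $C,\la_0>0$, depending only on $\beta,J,\Om,\Ga,d_0,M$, such that for $\la\le\la_0$
\begin{equation}\label{est}
E(v)\ge-C\min\big\{\la\|v\|^2,\ \|v\|_*^2\big\}\qquad\text{for all }v\in L^2(\Om).
\end{equation}
In particular $\Lambda_1^\la(m_A)\ge-C$.

{\rm(b)} If $b<0$ on a set of positive measure, then $\Lambda_1^\la(m_A)\le-c/\la$ for small $\la$.
\end{thm}

\begin{thm}\label{B}
Let $m_A$ be an approximate solution with $b\ge0$, and let $B^\la\to B$ weakly-$*$ along a sequence $\la\to0$. Then $\Lambda^\la_k(m_A)\to\Lambda_k(\q_A)$ along this sequence for every $k\ge1$, where
\[
\q_A(f)=\int_\Ga\bar\tau|\nabla_\Ga f|^2+\Big[\bar\tau\Big(\frac{H^2}4-\frac{|S|^2}2\Big)+B-\langle\LL^{-1}Y,Y\rangle\Big]f^2\,ds
\]
on $\mathcal V=\{f\in H^1(\Ga):bf=0\text{ a.e.}\}$.
\end{thm}

\begin{thm}\label{C}
There are $C,\la_0>0$, depending only on $\beta,J,\Om,M$, such that \eqref{est} holds for every $M$-regular state at a scale $\la\le\la_0$.
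\end{thm}

\begin{thm}\label{D}
Let $m^\la$ be $M$-regular states along a sequence $\la\to0$. Along a subsequence their interfaces converge in the Hausdorff distance to a $C^2$ hypersurface $\Ga$, the measures $\nabla\mu^\la\cdot\nabla m^\la\,d\xi$ converge weakly near $\Ga$ to $\omega\,ds$ with $\omega\in L^\infty(\Ga)$, and $\Lambda^\la_k(m^\la)\to\Lambda_k(\q)$ for every $k\ge1$, where
\[
\q(f)=\int_\Ga\Theta(\nu)\nabla_\Ga f\cdot\nabla_\Ga f+\big[\omega-\operatorname{tr}(\Theta(\nu)S^2)\big]f^2\,ds,\qquad\mathcal V=H^1(\Ga).
\]
For radial $J$ this is $\int_\Ga\bar\tau(|\nabla_\Ga f|^2-|S|^2f^2)+\omega f^2\,ds$.
\end{thm}

\begin{rem}
The functions of \cite{O} are $\bar m(z)+\la[h_1(z)g(s)+\varphi(s,r)]+\la^2q^\la$, with bounded coefficients, $h_1$ even and $\varphi$ Lipschitz. They satisfy \eqref{exp} with $m_1=h_1g+\varphi(s,0)$, and $b=0$ by parity. The constants in Theorem \ref{A}(a) are uniform in $m_1$, so $m_1$ may depend on $\la$ there. Thus Theorem \ref{A}(a) contains the main theorem of \cite{O}.
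\end{rem}

\begin{rem}
Condition \eqref{chem} holds for equilibria with bounded constant $\mu$, and then $\omega=0$. For radial $J$ there are regular states around every smooth $\Ga$. Take $m=\bar m(z)+\la H(s)U(z)$ in $\NN(d_0)$ and $\pm m_\beta$ outside, where $U$ is a bounded solution of $\LL U=\frac12\mathcal K\bar m'-\bar\tau/(2m_\beta)$. The right side is orthogonal to $\bar m'$ by Lemma \ref{stiff}. Taylor expansion gives $\mu=-\bar\tau H/(2m_\beta)+O(\la)$ and $\nabla\mu=O(1)$.
\end{rem}

Section 3 treats the one dimensional operators. Sections 4 and 5 prove estimates for an abstract class of operators, which Sections 6 and 7 apply. A geometric computation is deferred to the Appendix.

\section{One dimensional convolution operators}

The facts in this section are essentially known; see \cite{DOPT,BBP}. We prove them in the form needed here. Differentiating \eqref{front} gives $\LL_nu_n'=0$. Hence, for $U=u_n'\chi\in L^2(\R)$,
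\begin{equation}\label{gs1}
\langle\LL_nU,U\rangle=\frac12\iint J(h)\,u_n'(z)\,u_n'(z+n\cdot h)\,[\chi(z+n\cdot h)-\chi(z)]^2\,dh\,dz.
\end{equation}
So $\LL_n\ge0$, and its kernel is spanned by $u_n'$. Moreover $\sigma(u_n)\LL_n$ is a compact perturbation of the invertible operator $1-\sigma(m_\beta)\mathcal J_n$. Therefore $\LL_n$ has a bounded inverse on $\{u_n'\}^\perp$. For $p\in\R^d$ define the odd function
\[
\ell_np\,(z)=\int J(h)\,(p\cdot h)\,u_n'(z+n\cdot h)\,dh.
\]

\begin{lem}\label{stiff}
The matrix $\Theta$ is $C^1$ on $\R^d\setminus\{0\}$, and
\begin{equation}\label{Theta}
\Theta(n)p\cdot q=\frac12\iint J(h)(p\cdot h)(q\cdot h)\,u_n'(z)\,u_n'(z+n\cdot h)\,dh\,dz-\langle\ell_np,\LL_n^{-1}\ell_nq\rangle.
\end{equation}
It is homogeneous of degree $-1$, $\Theta(n)n=0$, and $\Theta(n)p\cdot p>0$ unless $p$ is parallel to $n$. The map $n\mapsto\LL_n^{-1}\ell_np\in L^2(\R)$ is continuous. For radial $J$ we have $\bar\tau=\frac12\langle\bar m',\mathcal K\bar m'\rangle$.
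\end{lem}

\begin{proof}
Since $J\in C^1$, the convolution kernel of $\mathcal J_n$ is a $C^1$ function of $n$ with values in $L^1(\R)$. The same holds when $J$ is multiplied by a polynomial. The operator $\LL_n$ is invertible on odd $L^2$ functions, and also on odd $H^1$ functions because $\mathcal J_n$ maps $L^2$ to $H^1$. By the implicit function theorem and uniqueness in \eqref{front}, $n\mapsto u_n-u_{n_0}$ is $C^1$ into $H^1(\R)$ near each $n_0$, and $q\cdot\nabla_nu_n=\LL_n^{-1}\ell_nq$.

Since $u_n$ is a critical point of the functional in \eqref{tension},
\[
p\cdot\nabla\tau(n)=\frac12\iint J(h)(p\cdot h)\,[u_n(z)-u_n(z-n\cdot h)]\,u_n'(z)\,dh\,dz.
\]
Differentiating again and integrating by parts in $z$ gives \eqref{Theta}, whose right side is $C^1$ in $n$. From $u_{tn}=u_n(\cdot/t)$ we get $\tau(tn)=t\tau(n)$ for $t>0$. This gives the homogeneity and $\Theta(n)n=0$.

With $\chi=(\LL_n^{-1}\ell_np)/u_n'$, formulas \eqref{gs1} and \eqref{Theta} give
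\[
\Theta(n)p\cdot p=\frac12\iint J(h)\,u_n'(z)\,u_n'(z+n\cdot h)\,[p\cdot h+\chi(z+n\cdot h)-\chi(z)]^2\,dh\,dz.
\]
If this vanishes, $p\cdot h$ is a function of $n\cdot h$ on the open set $\{J>0\}$, so $p$ is parallel to $n$. For radial $J$ we have $\tau(n)=\bar\tau|n|$ and $\ell_{e_d}e_1=0$. The last claim is then \eqref{Theta} with $n=e_d$ and $p=q=e_1$.
\end{proof}

\section{$L^2$ estimates}

In this section and the next, $\Ga$ is an interface that may depend on $\la$, $Av=av-J^\la\star v$ with $a$ measurable, and $E(u,v)=\la^{-1}\int uAv$. Let
\[
Z_k=\{(y,t)\in\R^{d-1}\times\R:\ |y|<k\rho,\ |t|<k\rho\}.
\]
We assume the following, with positive constants $\rho,\kappa,R,C$ independent of $\la$.

\begin{itemize}
\item[(H1)] $|a|\le C$, and $a\ge1+\kappa$ outside $\NN(R\la)$.
\item[(H2)] There are at most $C$ charts $X_j:Z_5\to\Om$, bi-Lipschitz with constant $C$ onto open sets, with $C^{-1}|t|\le\dd(X_j(y,t))\le C|t|$. The sets $X_j(Z_{1/2})$ cover $\Ga$.
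\item[(H3)] On $X_j(Z_5)$ there is a function $\phi_j$ with $|\phi_j|\le C$, such that $|A\phi_j|\le C\la^2$ on $X_j(Z_4)$. For each $R'$ we have $\phi_j\ge c(R')>0$ on $X_j(Z_4)\cap\NN(R'\la)$ when $\la\le\la(R')$.
\end{itemize}
The constants below depend only on these data, $J$ and $\Om$. We drop $j$ when working in one chart.

Convolution with $J^\la$ is a contraction of $L^2$, so
\begin{equation}\label{triv}
E(v)\ge\frac1\la\int(a-1)v^2.
\end{equation}
Put $\delta_hu(\xi)=\la^{-1}[u(\xi+\la h)-u(\xi)]$. Let $\phi$ be any bounded function, and let $u,\zeta\in L^2$ be supported in $X(Z_2)$. Expanding the product and using that $J$ is even, we find
\begin{equation}\label{gs}
E\Big(\frac{\phi u}\la,\frac{\phi\zeta}\la\Big)=\frac1{\la^3}\int u\zeta\,\phi A\phi+\frac1{2\la}\iint J(h)\,\phi(\xi)\phi(\xi+\la h)\,\delta_hu\,\delta_h\zeta\,dh\,d\xi.
\end{equation}

\begin{lem}\label{super}
There are $c,C_1>0$ such that, with $\psi=\phi+C_1\la^2$ and $\varrho=\la^{-1}e^{-c\dd/\la}+\la$, we have on $X(Z_3)$
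\[
|\phi|\le C\la\varrho,\qquad\la^2\le\psi\le C\la\varrho,\qquad|A\psi|\le C\la^2,\qquad A\psi\ge-C\la^2\psi.
\]
The first bound does not use the positivity in {\rm(H3)}.
\end{lem}

\begin{proof}
On $X(Z_4)\setminus\NN(R\la)$, both $\varphi=|\phi|$ and the negative part $\varphi=\phi_-$ satisfy
\[
(1+\kappa)\varphi\le J^\la\star\varphi+C\la^2.
\]
For $\phi_-$ this also holds in $\NN(R\la)$, where $\phi_-=0$. If the inequality holds in a ball of centre $\xi$ and radius $k\la$, then $k$ iterations give $\varphi(\xi)\le C(1+\kappa)^{-k}+C\la^2$. Hence $|\phi|\le C\la\varrho$ and $\phi_-\le C\la^2$ on $X(Z_3)$.

We have $A\psi=A\phi+C_1\la^2(a-1)$. For large $C_1$ it follows that $\psi\ge\la^2$, and that $A\psi\ge0$ outside $\NN(R\la)$. Inside $\NN(R\la)$ the last bound follows from $\psi\ge c$.
\end{proof}

For $v=\psi u/\la$ supported in $X(Z_1)$, Lemma \ref{super} and \eqref{gs} give
\begin{equation}\label{dir}
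E(v)+C\la\|v\|^2\ge\mathcal D(u):=\frac1{2\la}\iint J(h)\,\psi(\xi)\psi(\xi+\la h)\,|\delta_hu|^2\,dh\,d\xi\ge0.
\end{equation}

\begin{prop}\label{L2}
There is $C_0$ such that for all $v\in L^2(\Om)$
\[
\tn v^2:=E(v)+C_0\la\|v\|^2\ge\la\|v\|^2.
\]
Moreover $\tn{\chi v}\le C\|\chi\|_{W^{1,\infty}(\R^d)}\tn v$.
\end{prop}

\begin{proof}
If $\chi_j$ are Lipschitz functions with $\sum\chi_j^2=1$, then
\begin{equation}\label{IMS}
\sum_jE(\chi_jv)-E(v)=\frac\la2\sum_j\iint J(h)\,|\delta_h\chi_j|^2\,v(\xi)v(\xi+\la h)\,dh\,d\xi\le C\la\|v\|^2.
\end{equation}
By (H2) we can fix such a family, with bounded Lipschitz constants, such that $\chi_j$ is supported in $X_j(Z_1)$ for $j\ge1$ and $\chi_0=0$ on $\NN(c)$. The first claim follows from \eqref{dir} for $j\ge1$ and from \eqref{triv} for $j=0$. For the second, normalize $\|\chi\|_{W^{1,\infty}}=1/2$ and apply \eqref{IMS} to $\chi$ and $\sqrt{1-\chi^2}$.
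\end{proof}

Thus $\tn\cdot$ is a Hilbert norm, $|E(u,v)|\le C\tn u\,\tn v$, and $\tn w\le C\la^{-1/2}\|w\|$.

\section{Representation formula and $H^{-1}$ estimates}

Fix a smooth $\eta$ equal to $1$ on $[-\rho,\rho]$ and supported in $[-3\rho/2,3\rho/2]$. For $F\in H^1(\R^{d-1})$ supported in $\{|y|<2\rho\}$ define $\hat F(X(y,t))=F(y)\eta(t)$, and $\hat F=0$ outside the chart.

The weight $\varrho$ changes by a bounded factor over a distance $\la$, and $\int\sup_y\varrho(X(y,t))\,dt\le C$. Hence $\int\varrho\,(|\hat F|^2+|\delta_h\hat F|^2)\le C\|F\|_{H^1}^2$ for $|h|\le1$. By \eqref{gs} and Lemma \ref{super},
\begin{equation}\label{upper}
\tn{\phi\hat F/\la}+\tn{\psi\hat F/\la}\le C\|F\|_{H^1}.
\end{equation}

\begin{thm}\label{rep}
Every $v\in L^2$ supported in $X(Z_1)$ can be written as
\[
v=\phi\hat F/\la+w,\qquad\|F\|_{H^1}+\la^{-1/2}\|w\|\le C\tn v.
\]
\end{thm}

\begin{proof}
Write $v=\psi u/\la$. Choose $R_1\ge1$ so that $\Sigma=X(\{|y|<2\rho,\ |t|\le R_1\la\})$ contains $X(Z_2)\cap\NN(R\la)$. We claim that for each fixed $L$
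\begin{equation}\label{poinc}
\int_\Sigma\int_{|h|\le L}|u(\xi+\la h)-u(\xi)|^2\,dh\,d\xi\le C\la^3\mathcal D(u)\le C\la^3\tn v^2.
\end{equation}
Since $J\star J>0$ near the origin, some convolution power $J^{\star k}$ is at least $c$ on $\{|h|\le L\}$. Insert it in the integral, split $h$ into $k$ steps, each with density $J$, and apply the Cauchy--Schwarz inequality. All intermediate points lie within $k\la$ of $\Sigma$, where $\psi\ge c$ by (H3). This proves the first inequality. The second is \eqref{dir}.

Let $\theta$ be a smooth probability density supported in the unit ball of $\R^d$, and set
\[
F(y)=\int\theta(y',t')\,u\big(X(y-\la y',\la t')\big)\,dy'\,dt'.
\]
Then $\la\nabla F$ is the same integral with $\nabla_{y'}\theta$, which has mean zero, in place of $\theta$. For $\xi=X(y,t)\in\Sigma$, a bi-Lipschitz change of variables therefore gives, with a fixed $L$,
\[
|F(y)-u(\xi)|^2+\la^2|\nabla F(y)|^2\le C\int_{|h|\le L}|u(\xi+\la h)-u(\xi)|^2\,dh.
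\]
Integrating over $\Sigma$ and using \eqref{poinc}, we get
\[
\int_\Sigma|u-\hat F|^2+\la^3\|\nabla F\|^2\le C\la^3\tn v^2.
\]
Also $\|F\|^2\le C\la^{-1}\int_\Sigma u^2\le C\la\|v\|^2$. Hence $\|F\|_{H^1}\le C\tn v$.

The function $w'=v-\psi\hat F/\la$ satisfies $\int_\Sigma(w')^2\le C\la\tn v^2$, and $\tn{w'}\le C\tn v$ by \eqref{upper}. By \eqref{triv} and (H1),
\[
\kappa\|w'\|^2\le\la E(w')+C\int_\Sigma(w')^2\le C\la\tn v^2.
\]
Take $w=w'+C_1\la\hat F$.
\end{proof}

Now let $v\in L^2(\Om)$ be arbitrary. Apply the theorem to $\chi_j^2v$ for $j\ge1$, and \eqref{triv} to $\chi_0^2v$. This gives
\begin{equation}\label{glob}
v=\sum_{j\ge1}\phi_j\hat F_j/\la+w,\qquad\sum_j\|F_j\|_{H^1}+\la^{-1/2}\|w\|\le C\tn v.
\end{equation}
In particular, for fixed $\delta>0$,
\begin{equation}\label{far}
\|v\|_{L^2(\Om\setminus\NN(\delta))}\le C_\delta\la^{1/2}\tn v.
\end{equation}

\begin{cor}\label{gard}
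For all $v\in L^2(\Om)$,
\begin{gather}
\la\|v\|^2\le C\tn v\,\|v\|_*+C\la^{1/2}\tn v^2,\label{interp}\\
E(v)\ge\tfrac12\tn v^2-C\|v\|_*^2.\label{coer}
\end{gather}
Any sequence $v^\la$ with $\tn{v^\la}$ bounded is precompact in $H^1(\Om)^*$.
\end{cor}

\begin{proof}
Let $\zeta=\sum_{j\ge1}\chi_j^2\hat F_j$, so that $\|\zeta\|_{H^1}\le C\tn v$. We have $\phi_j\ge c$ for $|t|\le\la$ and $\phi_j\ge-C\la^2$ on $X_j(Z_3)$. Hence
\[
\int v\zeta=\sum_j\int(\chi_j^2v)\hat F_j\ge c\sum_j\|F_j\|^2-C\la^{1/2}\tn v^2.
\]
By \eqref{glob}, $\la\|v\|^2\le C\sum\|F_j\|^2+C\la^2\tn v^2$. This proves \eqref{interp}, and \eqref{coer} follows by Young's inequality.

For any $\zeta\in H^1(\Om)$ we have the trace inequality $\|\zeta\circ X_j(\cdot,t)\|^2\le C\|\zeta\|\|\zeta\|_{H^1}$. With \eqref{glob} it gives
\[
\Big|\int v\zeta\Big|\le C\tn v\,\|\zeta\|^{1/2}\|\zeta\|_{H^1}^{1/2}.
\]
Compactness now follows from Rellich's theorem.
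\end{proof}

The next lemma is the usual passage from $\Gamma$-convergence to eigenvalues. In it, $E$ is the form in \eqref{minmax}, while $\tn\cdot$ may come from another operator satisfying (H1)--(H3).

\begin{lem}\label{eig}
Suppose that $E(v)\ge c\tn v^2-C\|v\|_*^2$ along a sequence $\la\to0$, and that a form $\q$ on $\mathcal V$ has the following properties.

{\rm(i)} If, along a subsequence, $E(v^\la)$ is bounded and $v^\la$ converges in $H^1(\Om)^*$, then the limit is $Tf$ with $f\in\mathcal V$ and $\q(f)\le\liminf E(v^\la)$.

{\rm(ii)} For each $f\in\mathcal V$ of mean zero there are $v^\la$ of mean zero with $v^\la\to Tf$ in $H^1(\Om)^*$ and $E(v^\la)\to\q(f)$.

Then $\Lambda^\la_k\to\Lambda_k(\q)$ for every $k$.
\end{lem}

\begin{proof}
Take linearly independent mean zero $f_1,\dots,f_k\in\mathcal V$, and $v_i^\la$ as in (ii). The parallelogram law and (i), applied to $v_i^\la\pm v_j^\la$, give $E(v_i^\la,v_j^\la)\to\q(f_i,f_j)$. Hence $\limsup\Lambda_k^\la\le\Lambda_k(\q)$.

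Conversely, suppose $\Lambda_k^\la\to\Lambda<\infty$ along a subsequence. Choose almost optimal spaces in \eqref{minmax}, with bases orthonormal for $\|\cdot\|_{-1}$. The basis vectors are bounded in $\tn\cdot$. By Corollary \ref{gard} and (i), they converge along a further subsequence to an orthonormal family $Tf_1,\dots,Tf_k$ of mean zero. Applying (i) to their linear combinations gives $\Lambda_k(\q)\le\Lambda$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

The following expansion is proved in the Appendix.

\begin{lem}\label{geom}
Let $g\in C^2(\Ga)$ and $p=\alpha^{-1/2}g(s)$. Let $\Phi$ be smooth and decay exponentially with its first three derivatives. Then, uniformly in $\NN(d_0)$,
\[
J^\la\star\big(p\,\Phi(r/\la)\big)=p\,\mathcal J_{e_d}\Phi(z)+\frac{\la^2}2\,\Delta p\ \mathcal K\Phi(z)+o(\la^2)e^{-c|z|}.
\]
On $\Ga$ we have $\Delta p=\Delta_\Ga g-\big(\frac14H^2-\frac12|S|^2\big)g$.
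\end{lem}

Let $A_0$ be the operator with $a=G'(\bar m(r/\la))$ in $\NN(d_0)$ and $a=G'(m_A)$ elsewhere. Let $E_0$ be its form. It satisfies (H1). Normal coordinates over a finite atlas of $\Ga$ give (H2). Lemma \ref{geom} and $\LL\bar m'=0$ give (H3), with $\phi=\alpha^{-1/2}\bar m'(r/\la)$ in every chart. In this section $\tn\cdot$ refers to $A_0$.

For $f\in H^1(\Ga)$ and $U\in L^2(\Ga\times\R)$ set
\[
\Pi(f,U)=\alpha^{-1/2}\big[\la^{-1}f(s)\bar m'(z)+U(s,z)\big]\quad\text{in }\NN(d_0),
\]
and $\Pi(f,U)=0$ elsewhere. Note that $d\xi=\la\alpha\,ds\,dz$, and that the cutoff $\eta$ now causes only exponentially small errors. By \eqref{upper} and a partition of unity on $\Ga$,
\begin{equation}\label{Pi}
\tn{\Pi(f,U)}\le C(\|f\|_{H^1}+\|U\|).
\end{equation}
By \eqref{glob}, every $v\in L^2(\Om)$ has a representation
\begin{equation}\label{rep2}
v=\Pi(f,U)\ \text{ in }\NN(d_0),\qquad\|f\|_{H^1}+\|U\|\le C\tn v.
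\end{equation}
It follows that $\|f\|\le C\la^{1/2}\|v\|+C\la\tn v$.

By \eqref{exp}, the function $W=\la^{-1}[G'(m_A)-G'(\bar m)]$ is bounded on $\NN(d_0)$, and
\[
W=G''(\bar m)m_1+\la\Big[G''(\bar m)m_2^\la+\frac12G'''(\bar m)m_1^2\Big]+O\big(\la^2(1+|z|)\big).
\]
We have $E(v)-E_0(v)=\int_{\NN(d_0)}Wv^2$. Whenever $v=\Pi(f,U)$ in $\NN(d_0)$, expanding the square gives
\begin{equation}\label{pert}
E(v)=E_0(v)+\int_\Ga\Big[\frac b\la f^2+B^\la f^2+2f\langle Y,U\rangle\Big]ds+O(\la)\big(\|f\|^2+\|U\|^2\big).
\end{equation}

Finally we arrange the mean value. Let $\int_\Ga f=0$, let $U$ be fixed, and let $c_\la$ be the mean of $\Pi(f,U)$ over $\Om$. Then
\[
|c_\la|\le C\la+C\la\int_\Ga\int_{|z|<d_0/\la}|U|\,dz\,ds=o(\la^{1/2}).
\]
Hence $\tn{c_\la}\to0$. The mean zero function $\Pi_0(f,U)=\Pi(f,U)-c_\la$ equals $\Pi(f,U^\la)$ in $\NN(d_0)$, with $U^\la\to U$ in $L^2$.

\begin{proof}[Proof of Theorem \ref{A}]
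By \eqref{rep2}, \eqref{pert} and Young's inequality, and then by \eqref{interp},
\begin{equation}\label{coer2}
E(v)-\frac1\la\int_\Ga bf^2\ge\frac12\tn v^2-C\la\|v\|^2\ge\frac14\tn v^2-C\|v\|_*^2.
\end{equation}
This proves (a).

For (b), take a nonzero mean zero $L^2$ function vanishing outside $\{b<0\}$. By density there is a mean zero $f\in H^1(\Ga)$ with $\int bf^2<0$. For $v=\Pi_0(f,0)$ we have $E(v)=\la^{-1}\int bf^2+O(1)$ and $\|v\|_{-1}\le C\tn v\le C$.
\end{proof}

Define
\[
\mathcal B(f,U)=\int_\Ga\bar\tau\Big[|\nabla_\Ga f|^2+\Big(\frac{H^2}4-\frac{|S|^2}2\Big)f^2\Big]+\langle\LL U,U\rangle\,ds.
\]

\begin{lem}\label{lim0}
Let $\tn{v^\la}\le C$ and $v^\la=\Pi(f^\la,U^\la)$ in $\NN(d_0)$, with $f^\la\rightharpoonup f$ in $H^1$ and $U^\la\rightharpoonup U$ in $L^2$. Then $v^\la\to Tf$ in $H^1(\Om)^*$, and
\[
\liminf E_0(v^\la)\ge\mathcal B(f,U)=\lim E_0(\Pi(f,U)).
\]
\end{lem}

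\begin{proof}
Convergence against smooth functions follows from $\int\bar m'=2m_\beta$ and \eqref{far}. It is strong by Corollary \ref{gard}.

Let $g\in C^2(\Ga)$, and let $V$ be a finite sum of products $g_i(s)\Phi_i(z)$ with $g_i\in C^2(\Ga)$ and $\Phi_i\in C_c^\infty(\R)$. By Lemma \ref{geom} and exponential decay, throughout $\Om$,
\[
A_0\Pi(g,V)=\mathbf 1_{\NN(d_0)}\Big[\alpha^{-1/2}\LL V-\frac\la2\,\Delta(\alpha^{-1/2}g)\,\mathcal K\bar m'\Big]+o(\la)e^{-c\dd/\la}.
\]
Pair this with $v^\la/\la$. The first term gives exactly $\int_\Ga\langle U^\la,\LL V\rangle$, because $\LL V$ has compact support and is orthogonal to $\bar m'$. The second tends to $-\bar\tau\int_\Ga f\,\Delta(\alpha^{-1/2}g)$ by Lemma \ref{stiff}. The remainder is $o(1)\la^{1/2}\|v^\la\|$. Hence, with $\mathcal B$ also denoting the bilinear form,
\[
E_0\big(v^\la,\Pi(g,V)\big)\to\mathcal B\big((f,U),(g,V)\big).
\]
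By \eqref{Pi} and density this holds for all $(g,V)\in H^1\times L^2$. Applied to the sequence $\Pi=\Pi(f,U)$ itself, it gives $E_0(\Pi)\to\mathcal B(f,U)$. By \eqref{coer} for $v^\la-\Pi$,
\begin{equation}\label{dual}
E_0(v^\la)\ge2E_0(v^\la,\Pi)-E_0(\Pi)-C\|v^\la-\Pi\|_*^2,
\end{equation}
and the right side tends to $\mathcal B(f,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We check the hypotheses of Lemma \ref{eig}. Coercivity is \eqref{coer2}. Take $v^\la$ as in (i), represent it by \eqref{rep2}, and pass to weak limits $f,U$ along a subsequence realizing the lower limit. Then $f^\la\to f$ in $L^2$, and \eqref{coer2} forces $bf=0$. By \eqref{pert} and Lemma \ref{lim0},
\[
\liminf E(v^\la)\ge\mathcal B(f,U)+\int_\Ga Bf^2+2f\langle Y,U\rangle\,ds\ge\q_A(f).
\]
The last inequality follows by completing the square in $U$, since $\langle fY,\bar m'\rangle=bf=0$. Equality holds for $U=-f\LL^{-1}Y$. So (i) holds, and by \eqref{pert} and Lemma \ref{lim0} the sequence $\Pi_0(f,-f\LL^{-1}Y)$ gives (ii).
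\end{proof}

\section{Proof of Theorems \ref{C} and \ref{D}}

\subsection{Monotonicity across a Lipschitz layer}

\begin{lem}\label{slide}
Let $\gamma$ be Lipschitz on $\R^{d-1}$, $R>0$ and $m_*>m_s$. Suppose $u=\tanh(\beta J\star u)$ in $\R^d$, and $\pm u\ge m_*$ where $\pm(\xi_d-\gamma(y))\ge R$. Then $\partial_du>0$.
\end{lem}

\begin{proof}
We use a strong maximum principle. Suppose $\varphi\ge0$ is continuous and $J\star\varphi=0$ wherever $\varphi=0$. The zero set is then invariant under translation by the symmetric open set $\{J>0\}$, so it is empty or all of $\R^d$.

The function $u$ is $C^1$ with bounded gradient. Put $u^t=u(\cdot+te_d)$ for $t\ge0$, and $\kappa=G'(m_*)-1>0$. Consider a point where $u>u^t$ and where both values are $\ge m_*$ or both are $\le-m_*$. There
\[
(1+\kappa)(u-u^t)\le G(u)-G(u^t)=J\star(u-u^t)\le\sup(u-u^t).
\]
If all points with $u>u^t$ are of this kind, taking the supremum shows that there are none. This applies when $t\ge2R$. It also applies when $t\le2R$ and $u^t\ge u$ on the slab $\{|\xi_d-\gamma(y)|\le3R\}$.

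Let $t_0\ge0$ be the least number such that $u^t\ge u$ for all $t\ge t_0$. Suppose $t_0>0$. Then there are $t_k\uparrow t_0$ and points $\xi_k$ in the slab with $u^{t_k}(\xi_k)<u(\xi_k)$. A subsequence of $u(\xi_k+\cdot)$ converges locally uniformly to a solution $w$ with $w^{t_0}\ge w$ and equality at $0$. By the strong maximum principle $w^{t_0}=w$. This contradicts $\pm w(0,\xi_d)\ge m_*$ for $\pm\xi_d\ge4R$.

So $\partial_du\ge0$. Since $G'(u)\partial_du=J\star\partial_du$ and $\partial_du\not\equiv0$, the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We check (H1)--(H3) for $A=A^\la_m$. Condition (H1) follows from \eqref{sign}. The graph charts $X(y,t)=(y,\gamma(y)+t)$, with $\rho$ small in terms of $M$, give (H2). By \eqref{chem}, $m=\tanh\beta(J^\la\star m+\la\mu)$ is $C^1$ near $\Ga$, and in the charts
\begin{equation}\label{diff}
\la|\nabla m|\le C,\qquad A\,\partial_im=\la\,\partial_i\mu\quad(1\le i\le d).
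\end{equation}
Take $\phi=\la\partial_dm$. It remains to prove the lower bound in (H3).

Consider any sequence of $M$-regular states with $\la\to0$, any graph charts, and any points $\xi^\la\in X(Z_4)\cap\NN(R'\la)$. On balls exhausting $\R^d$, the rescaled functions $u^\la=m(\xi^\la+\la\,\cdot)$ satisfy
\[
u^\la=\tanh\beta\big(J\star u^\la+O(\la)\big),\qquad\nabla u^\la=\sigma(u^\la)\big(\nabla J\star u^\la+O(\la^2)\big).
\]
They are therefore precompact in $C^1_{\rm loc}$. The coordinate frames and the rescaled graphs are also precompact. Every limit satisfies the hypotheses of Lemma \ref{slide}, so $\liminf\partial_du^\la(0)>0$. This proves (H3), uniformly over $M$-regular states. Proposition \ref{L2} and \eqref{coer} give \eqref{est}.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
We pass to subsequences freely and write $m,\mu$ for $m^\la,\mu^\la$.

\smallskip\noindent\emph{Step 1. Coordinates.}
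Let the interfaces $\Ga^\la$ converge to $\Ga$. A Lipschitz graph remains one after a small rotation. Hence finitely many fixed coordinate frames serve for all $\la$. By (H3), \eqref{sign} and \eqref{diff}, the set $\{m=0\}$ is, in each chart, the graph of a $C^1$ function $\gamma^\la$ with bounded gradient, at distance $O(\la)$ from $\Ga^\la$. We replace $\Ga^\la$ by this set and reduce $\rho$; then (H1)--(H3) still hold. We may assume $\gamma^\la\to\gamma$ uniformly, and $\Ga$ is locally the graph of $\gamma$.

Fix a chart $X(y,t)=(y,\gamma^\la(y)+t)$. Put
\[
D=\{|y|<3\rho/4\},\qquad\mathcal C=X(D\times(-3\rho,3\rho)),\qquad n(y)=(-\nabla\gamma(y),1).
\]
For $w$ on $\mathcal C$ let $\tilde w(y,z)=w(X(y,\la z))$, extended by zero to $D\times\R$. Then $\|\tilde w\|^2=\la^{-1}\int_{\mathcal C}w^2$. We write $h=(h',h_d)$ and identify a gradient $\nabla F$ in $y$ with $(\nabla F,0)$.

Suppose $\tn{v^\la}\le C$. Apply Theorem \ref{rep} to $v^\la$ times a cutoff equal to $1$ on $X(Z_{3/4})$, and use \eqref{far} on the rest of $\mathcal C$. This gives
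\begin{equation}\label{loc}
v^\la=\phi\hat F^\la/\la+w^\la,\qquad F^\la\rightharpoonup F\ \text{ in }H^1,\qquad\|\tilde w^\la\|\le C.
\end{equation}

\smallskip\noindent\emph{Step 2. Almost every blow-up is planar.}
Let $v_i^\la=\chi\,\partial_im$, where $\chi$ is a cutoff supported in $X(Z_2)$ and equal to $1$ on $X(Z_{7/4})$. By \eqref{diff} and the first bound of Lemma \ref{super}, $|\partial_im|\le C\varrho$. Formula \eqref{gs}, with $\la\partial_im$ in place of $\phi$, gives $\tn{v_i^\la}\le C$. Let $F_i^\la,F_i,w_i^\la$ be as in \eqref{loc}.

For $m_y(h)=m(X(y,0)+\la h)$ and $i<d$ we have
\[
\partial_im_y(h)-F_i(y)\partial_dm_y(h)=\big[F_i^\la(y+\la h')-F_i(y)\big]\partial_dm_y(h)+\la w_i^\la(X(y,0)+\la h).
\]
The right side tends to zero in $L^2_{\rm loc}(D\times\R^d)$. Along a subsequence it does so in $L^2_{\rm loc}(\R^d)$ for a.e.\ $y$. For such $y$, every $C^1_{\rm loc}$ limit point of $m_y$ is a function of $\hat n\cdot h$, where $\hat n=(F_1(y),\dots,F_{d-1}(y),1)$. This function vanishes at $0$ and increases by Lemma \ref{slide}. Its limits at $\pm\infty$ are nonzero roots of $G(u)=u$. By uniqueness in \eqref{front} it is $u_{\hat n}$.

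Consequently $\partial_i\gamma^\la(y)=-\partial_im_y(0)/\partial_dm_y(0)\to-F_i(y)$ a.e. Thus $\hat n=n\in H^1(D)$ and $\nabla\gamma^\la\to\nabla\gamma$ in $L^2(D)$. For a.e.\ $y\in D$ and all $z,h$,
\begin{equation}\label{blow}
m(X(y,\la z))\to u_n(z),\qquad\la\nabla m(X(y,\la z)+\la h)\to n\,u_n'(z+n\cdot h).
\end{equation}
For $|h|\le1$ and $|z|\le2\rho/\la$, the last sequence is bounded by $C(e^{-c|z|}+\la^2)\le C(1+z^2)^{-1}$. This bound justifies the limits of the integrals below.

Let $\omega_i$ be the weak-$*$ limit in $L^\infty(D)$ of $\int_{|t|<\rho}(\partial_i\mu\,\partial_dm)(X(y,t))\,dt$. On $\Ga$ we have $\nu=n/|n|$ and $dy=\nu_d\,ds$. By \eqref{blow}, $\nabla\mu\cdot\nabla m\,d\xi\rightharpoonup\omega\,ds$, with $\omega=\sum_i\nu_i\omega_i$.

\smallskip\noindent\emph{Step 3. Trial functions.}
Let $g\in H^1$ have compact support in $D$, and let $V(y,\cdot)=\LL_n^{-1}\ell_n\nabla g(y)$. Define
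\[
v_g^\la=\phi\hat g/\la+k^\la,\qquad\tilde k^\la=V\mathbf 1_{\{|z|<\rho/\la\}},
\]
with $k^\la=0$ outside $\mathcal C$. Then $\tn{v_g^\la}\le C$. We claim that for $v^\la$ as in \eqref{loc},
\begin{equation}\label{bil}
E(v^\la,v_g^\la)\to\int_D\Theta(n)\nabla F\cdot\nabla g+\omega_dFg\,dy.
\end{equation}

By \eqref{diff},
\[
A(\phi\hat F^\la/\la)=\la\hat F^\la\partial_d\mu-\int J(h)\,\phi(\cdot+\la h)\,\delta_h\hat F^\la\,dh.
\]
The quotients $\la^{-1}[F^\la(y+\la h')-F^\la(y)]$ converge weakly in $L^2$ to $\nabla F\cdot h$. So, by \eqref{blow}, the left side converges weakly in $L^2(D\times\R)$ to $-\ell_n\nabla F$ in the variables $(y,z)$. With the fixed function $g$ in place of $F^\la$, both convergences are strong.

In the same variables $Ak^\la$ equals
\[
G'(\tilde m)\tilde k^\la-\int J(h)\,\tilde k^\la\Big(y+\la h',\ z+h_d-\frac{\gamma^\la(y+\la h')-\gamma^\la(y)}\la\Big)dh.
\]
This converges strongly to $\LL_nV$. For $V\in C_c(D\times\R)$ this follows from \eqref{blow} and the strong convergence of $\nabla\gamma^\la$. The general case follows by density, since $A$ is uniformly bounded on $L^2$.

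As $\LL_nV=\ell_n\nabla g$, we conclude that $Av_g^\la\to0$ in $L^2(D\times\R)$. This function is supported in $\mathcal C$, so $E(w^\la,v_g^\la)\to0$. Next,
\[
E(\phi\hat F^\la/\la,k^\la)\to-\int_D\langle\ell_n\nabla F,\LL_n^{-1}\ell_n\nabla g\rangle\,dy.
\]
By \eqref{gs} and \eqref{blow}, $E(\phi\hat F^\la/\la,\phi\hat g/\la)$ tends to
\[
\int_D\Big[\omega_dFg+\frac12\iint J(h)(\nabla F\cdot h)(\nabla g\cdot h)\,u_n'(z)\,u_n'(z+n\cdot h)\,dh\,dz\Big]dy.
\]
Adding the three limits and using \eqref{Theta} proves \eqref{bil}.

\smallskip\noindent\emph{Step 4. Regularity of $\Ga$ and the Jacobi form.}
By \eqref{diff}, $E(v_i^\la,v_g^\la)=\int v_g^\la\,\partial_i\mu\to\int_D\omega_ig\,dy$. Comparison with \eqref{bil} gives
\begin{equation}\label{jac}
\int_D\Theta(n)\nabla n_i\cdot\nabla g\,dy=\int_D(\omega_i-n_i\omega_d)\,g\,dy
\end{equation}
for $i<d$; for $i=d$ this is trivial. By Lemma \ref{stiff} the equation is uniformly elliptic, and its right side is bounded. The De Giorgi--Nash theorem shows that $n$, and hence $\Theta(n)$, is locally H\"older continuous. Schauder theory for equations in divergence form then gives $n\in C^1(D)$; see \cite[Chapter 8]{GT} for both results. So $\Ga$ is $C^2$.

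Since $\Theta(n)=\nu_d\Theta(\nu)$ and $\Theta(\nu)\nu=0$, equation \eqref{jac} reads
\[
\int_\Ga\Theta(\nu)(\nu_d\nabla_\Ga\nu_i-\nu_i\nabla_\Ga\nu_d)\cdot\nabla_\Ga g\,ds=\int_\Ga(\nu_d\omega_i-\nu_i\omega_d)\,g\,ds.
\]
Take $g=\nu_i\zeta$ with $\zeta\in C_c^1(D)$ and sum over $i$. Using $\sum\nu_i\nabla_\Ga\nu_i=0$ and $\sum\Theta\nabla_\Ga\nu_i\cdot\nabla_\Ga\nu_i=\operatorname{tr}(\Theta S^2)$, we get $\q(\nu_d,\zeta)=\int_\Ga\omega_d\zeta\,ds$. Hence, for smooth $F,g$ and then by density,
\begin{align*}
\q(\nu_dF,\nu_dg)&=\int_\Ga\nu_d^2\,\Theta(\nu)\nabla_\Ga F\cdot\nabla_\Ga g\,ds+\q(\nu_d,\nu_dFg)\\
&=\int_D\Theta(n)\nabla F\cdot\nabla g+\omega_dFg\,dy.
\end{align*}

\smallskip\noindent\emph{Step 5. Conclusion.}
Let $\tn{v^\la}\le C$ and let $v^\la$ converge in $H^1(\Om)^*$. By \eqref{far}, \eqref{loc} and \eqref{blow}, the limit is $Tf$, where $f=\nu_dF$ in each chart. In particular $f\in H^1(\Ga)$, and $F|_D$ does not depend on the subsequence chosen in \eqref{loc}.

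Given $f_0\in H^1(\Ga)$, write it by a partition of unity as a sum of functions $\nu_dg$, one for each chart. Let $v^\la[f_0]$ be the sum of the corresponding $v_g^\la$. Then $v^\la[f_0]\to Tf_0$, and Steps 3 and 4 give
\[
E(v^\la,v^\la[f_0])\to\q(f,f_0).
\]
In particular $E(v^\la[f])\to\q(f)$. The argument of \eqref{dual} now gives property (i) of Lemma \ref{eig}. If $f$ has mean zero, then $\int v^\la[f]\to0$, and subtracting an $o(1)$ multiple of $v^\la[1]$ gives (ii). Coercivity is \eqref{coer}, so Lemma \ref{eig} applies. \qed

\begin{rem}\label{sharp}
The $C^1$ bound in \eqref{chem} cannot be replaced by bounds in all $W^{1,p}$, $p<\infty$. Take a convergent subsequence from Theorem \ref{D}, and a nonzero $\Xi\in C_c^\infty(-m_s,m_s)$ with $G''\Xi\ge0$. Put
\[
m^\sharp=m-\la^2|\log\la|\,\Xi(m).
\]
Then \eqref{sign} still holds. The change in $\mu$ is supported in $\NN(C\la)$ and has $C^1$ norm $O(|\log\la|)$, so it tends to zero in every $W^{1,p}$.

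Let $v^\la$ be as in Lemma \ref{eig}(ii) with $f\ne0$. By \eqref{loc} and \eqref{blow}, $\la\tilde v^\la\to Fu_n'$ in $L^2(D\times\R)$, so $\la\int G''(m)\Xi(m)(v^\la)^2\ge c$. The form of $m^\sharp$ at $v^\la$ is therefore at most $C-c|\log\la|$. Hence $\Lambda_1^\la(m^\sharp)\to-\infty$.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{geom}]
Since $\Ga$ is $C^4$, we have $r\in C^4$ and $p\in C^2$. Fix $\xi$ and take orthonormal coordinates with $e_d=\nabla r(\xi)$. In this proof $S=D^2r(\xi)$ and $H=\Delta r(\xi)$, which agrees with the earlier notation on $\Ga$. Differentiating $|\nabla r|^2=1$ gives $Se_d=0$ and $\partial_{ijd}r=-(S^2)_{ij}$. Since $\partial_r\log\alpha=\Delta r$,
\begin{equation}\label{transp}
\partial_dp=-\tfrac12Hp,\qquad\partial_d^2p=\big(\tfrac14H^2+\tfrac12|S|^2\big)p.
\end{equation}
On $\Ga$ we have $\Delta p=\Delta_\Ga g+H\partial_dp+\partial_d^2p$, which gives the last statement.

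From now on $\Phi$ and its derivatives are evaluated at $z+h_d$. Taylor's formula gives
\begin{align*}
p(\xi+\la h)\,\Phi\Big(\frac{r(\xi+\la h)}\la\Big)
={}&p\Phi+\la\Big[(\nabla p\cdot h)\Phi+\frac p2S[h,h]\Phi'\Big]\\
&+\la^2\Big[\frac12D^2p[h,h]\Phi+\frac12(\nabla p\cdot h)S[h,h]\Phi'\\
&\qquad+\frac p6D^3r[h,h,h]\Phi'+\frac p8S[h,h]^2\Phi''\Big]+o(\la^2)e^{-c|z|}.
\end{align*}
We integrate against $J(h)\,dh$. Terms odd in $h'$ vanish.

Let $K_1,K_2$ be the compactly supported radial functions with $\nabla K_1=-hJ$ and $\nabla K_2=-hK_1$. For $\Psi=\Psi(h_d)$ and $i,j<d$, integration by parts gives
\begin{gather*}
\int Jh_d\Psi=\int K_1\Psi',\qquad\int Jh_ih_j\Psi=\delta_{ij}\int K_1\Psi,\qquad\int Jh_ih_jh_d\Psi=\delta_{ij}\int K_2\Psi',\\
\int Jh_d^2\Psi=\int K_1\Psi+\int K_2\Psi'',\qquad\int J\,S[h,h]^2\Psi=(H^2+2|S|^2)\int K_2\Psi.
\end{gather*}
The coefficient of $\la$ is therefore $(\partial_dp+\frac12Hp)\int K_1\Phi'$, which vanishes by \eqref{transp}. The coefficient of $\la^2$ is
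\[
\frac12\Delta p\int K_1\Phi+\Big[\frac12\partial_d^2p+\frac12H\partial_dp-\frac p2|S|^2+\frac p8\big(H^2+2|S|^2\big)\Big]\int K_2\Phi''.
\]
The bracket vanishes by \eqref{transp}, and $\int K_1\Phi=\int Jh_1^2\Phi=\mathcal K\Phi(z)$.
\end{proof}

\end{document}
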